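# Functional representation of the extended AKNS hierarchy on a Riemann surface of arbitrary genus.

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the positive and negative AKNS flows with the spectral parameter on a compact Riemann surface. For any genus, any matrix size and any number of poles we construct a finite system of equations with Miwa shifts and prove that it is equivalent to the hierarchy. We then show that most of this system is redundant. For the classical extended AKNS hierarchy, the four mixed equations imply the positive and negative ones without exceptions. In genus two and higher, the equations for the Tyurin parameters alone generate the hierarchy for generic initial values. Generating functions of conservation laws are obtained along the way.

*Mathematics Subject Classification:* 37K10, 37K20, 14H70, 35Q55.

## 1. Introduction.

Our subject is the AKNS hierarchy, its negative flows, and their analogues on algebraic curves. All these equations are compatibility conditions of linear problems

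$$
\partial\Psi/\partial t=M(\lambda)\Psi . \tag{1.1}
$$

In the classical case $\lambda$ runs over the Riemann sphere. The matrices $M$ of the positive flows have a pole at one point, and those of the negative flows at another.

A functional representation replaces the infinite family of flows by finitely many equations written with Miwa shifts [1]. For the positive hierarchy it was found in [2, 3], and for its matrix version in [4]. Vekslerchik [5] included the negative flows. His system consists of two positive and two negative equations with two shifts each, and four mixed equations with one shift each. Noncommutative systems of this kind were developed by Dimakis and Müller-Hoissen [6] and recently by Müller-Hoissen and Ye [7]. In all these works the spectral parameter is rational.

In positive genus, the Riemann–Roch theorem makes the naive zero-curvature equations overdetermined. Krichever and Novikov [8] and Krichever [9] removed this obstacle by giving $M$ additional moving poles, described by Tyurin parameters. Takasaki [10] used this scheme to build an elliptic nonlinear Schrödinger hierarchy. Hecke modifications of the underlying bundles are known to act as Bäcklund transformations [11]. We know of no functional representation of these hierarchies.

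We have two aims. The first is to construct such a representation for every genus, matrix size and number of poles, and to prove its equivalence to the hierarchy (Theorem 1). The system of [5] is the case of genus zero, $2\times2$ matrices and two poles.

The second aim is to find out which equations are needed. Whenever one-shift equations are present, they generically imply the two-shift ones. In genus two and higher, the equations for the Tyurin parameters generically imply all the others (Theorem 2). In the case treated in [5] no genericity is needed: the four mixed equations are equivalent to the whole extended hierarchy (Theorem 3). A related observation was made in [7], where the mixed flows of a different system were found to commute under conditions supplied by the two pure hierarchies.

The results are local in the times and concern nonspecial Tyurin parameters.

## 2. Extended AKNS hierarchy on a Riemann surface.

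This section recalls the construction of [9, 10] in the form we need.

Let $\Gamma$ be a compact Riemann surface of genus $g$ with marked points $p_0,\dots,p_m$. Fix a local coordinate $w$ vanishing at each of them. The point $p_a$ carries times $t_{ak}$, $k\ge1$, with derivatives $\partial_{ak}$. The flows with $a=0$ are called positive and the others negative. We put

$$
\nu_0=1,\qquad \nu_a=0\quad(a\neq0).
$$

Matrices have size $N\times N$ and are split into blocks by $e=\mathrm{diag}(1_n,0)$, $0<n<N$. The words "diagonal" and "off-diagonal" refer to these blocks unless entries are mentioned.

All unknowns lie in the ring $\mathcal O$ of formal power series in the times. Smooth solutions are covered through their Taylor series. A function on $\Gamma$ is a power series in the times, and later in the shift parameters, with meromorphic coefficients. The word "holomorphic" and the symbol $O(w^k)$ apply to every coefficient, and local expansions may be formal.

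The Tyurin parameters are $Ng$ points $\gamma_s\in\Gamma$ and $Ng$ nonzero rows $\alpha_s=(\alpha_s^1,\dots,\alpha_s^N)$, defined up to a factor. At $t=0$ we assume that the $\gamma_s$ are distinct and differ from the $p_a$, and that

$$
\det\big(\alpha_s^j\,\omega_i(\gamma_s)\big)_{s;\,(i,j)}\neq0, \tag{2.1}
$$

where $\omega_1,\dots,\omega_g$ is a basis of holomorphic differentials.

Let $z$ be a local coordinate near $\gamma_s$, and normalize one component $\alpha_s^j$ to $1$. Let $Y_s$ be the unit matrix with its $j$th row replaced by the row having $z-\gamma_s$ in place $j$ and $-\alpha_s^i$ in the other places $i$. For holomorphic $H$, the matrix $Y_s^{-1}H$ is holomorphic exactly when $\alpha_sH(\gamma_s)=0$.

A matrix function $f$ is *admissible* if its only poles are at the $p_a$ and the $\gamma_s$, and all $fY_s$ are holomorphic. The last condition means that

$$
f=\frac{\beta_s\alpha_s}{z-\gamma_s}+\text{holomorphic} \tag{2.2}
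$$

with some columns $\beta_s$.

An admissible matrix exists, and is unique, for any prescribed principal parts at the $p_a$ and any constant term at $p_0$. Indeed, the Mittag-Leffler conditions $\sum\mathrm{res}\,f\omega_i=0$ form a linear system for the $\beta_s$ with determinant (2.1). In particular, there are unique admissible matrices $K_a$ with

$$
K_a=\delta_{ac}\,w^{-1}+O(w^{\nu_c})\quad\text{at each }p_c . \tag{2.3}
$$

They are versions of the matrix Cauchy kernel of the Tyurin data (see, e.g., [12]).

Besides the Tyurin parameters, the *fields* of the hierarchy are $(N-n)\times n$ matrices $Q,q_1,\dots,q_m$ and $n\times(N-n)$ matrices $R,r_1,\dots,r_m$, with $1+r_aq_a$ invertible. Put $q_0=-wQ$, $r_0=-wR$ and

$$
W_a=\begin{pmatrix}1&-r_a\\ q_a&1\end{pmatrix},\quad
U_a=\begin{pmatrix}1\\ q_a\end{pmatrix},\quad
V_a^\perp=\begin{pmatrix}-r_a\\ 1\end{pmatrix},\quad
V_a=(1,\;r_a),\quad U_a^\perp=(-q_a,\;1). \tag{2.4}
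$$

The block rows of $W_a^{-1}$ are $(1+r_aq_a)^{-1}V_a$ and $(1+q_ar_a)^{-1}U_a^\perp$. The fields are the leading terms of idempotent power series

$$
P_a(w)=P_a^2(w)=W_aeW_a^{-1}+O(w^{\nu_a+1}). \tag{2.5}
$$

Let $M_{ak}$ be the admissible matrix with

$$
M_{ak}=\delta_{ac}\,w^{-k}P_c+O(w^{\nu_c})\quad\text{at each }p_c . \tag{2.6}
$$

The *extended AKNS hierarchy on $\Gamma$* is the system

$$
\partial_{ak}P_c=[M_{ak},P_c], \tag{2.7}
$$

$$
Y_s^{-1}\big(M_{ak}Y_s-\partial_{ak}Y_s\big)\ \text{ is holomorphic}. \tag{2.8}
$$

Condition (2.8) is Krichever's pair of equations $\partial\gamma_s=-\alpha_s\beta_s$ and $\partial\alpha_s+\alpha_sM^{(0)}\in\mathcal O\alpha_s$. Here $\beta_s\alpha_s$ and $M^{(0)}$ are the residue and the constant term of $M_{ak}$ at $\gamma_s$. For $g=0$, the matrix $M_{01}$ gives the Zakharov–Shabat problem. For $g=1$, $N=2$, $m=0$ we get the construction of [10], with $P_0$ in place of $2P_0-1$.

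The flows commute by the standard argument [9, 10]. Write $i,j$ for pairs $(a,k)$, and put $\Omega=\partial_iM_j-\partial_jM_i-[M_i,M_j]$. If $H_i$ is the remainder in (2.6), then (2.7) gives

$$
\Omega=\partial_iH_j-\partial_jH_i-[H_i,H_j]=O(w^{\nu_c}).
$$

Equation (2.8) gives $[\partial_i,\partial_j]Y_s=\Omega Y_s+Y_s\cdot(\text{holomorphic})$, so $\Omega$ is admissible. Hence $\Omega=0$, and then $[\partial_i,\partial_j]$ annihilates $P_c$, $\gamma_s$ and $\alpha_s$. Thus all initial data extend to a unique solution, and

$$
[\nabla_{ak},\nabla_{bl}]=0,\qquad \nabla_{ak}=\partial_{ak}-M_{ak}. \tag{2.9}
$$

## 3. Holonomy representation.

The Miwa shift attached to $p_a$ is

$$
\mathbb E_a(\xi)=\exp\Big(-\sum_{k\ge1}\frac{\xi^k}{k}\,\partial_{ak}\Big). \tag{3.1}
$$

When only one shift is involved, we write $\mathbb E$ for it and $\hat f=\mathbb Ef$. Our times are those of [5] multiplied by $\sqrt{-1}$.

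For any sequence of matrices $M_k$, put $\nabla_k=\partial_{ak}-M_k$ and define the *holonomy* $L=1+O(\xi)$ by

$$
\exp\Big(-\sum_{k\ge1}\frac{\xi^k}{k}\,\nabla_k\Big)=L^{-1}\,\mathbb E . \tag{3.2}
$$

By the Baker–Campbell–Hausdorff formula, $L$ is a matrix series. Its $k$th coefficient is $-M_k/k$ plus a differential polynomial in $M_1,\dots,M_{k-1}$ with no constant term. So (3.2) is a bijection between sequences $(M_k)$ and series $L$, and it has the following properties.

* All $M_k$ are holomorphic, diagonal, or $O(w)$ exactly when $L-1$ is.
* The gauge transformation $\nabla_k\to G^{-1}\nabla_kG$ corresponds to $L\to\hat G^{-1}LG$.
* If the $\nabla_k$ commute, differentiation of (3.2) in $\xi$ gives

$$
\mathbb E\sum_{k\ge1}\xi^{k-1}M_k=-(\partial_\xi L)L^{-1}. \tag{3.3}
$$

We will show that the holonomies of the hierarchy are the following admissible matrices. For the positive flows,

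$$
L_0(\xi)=\begin{pmatrix}\kappa(\xi)&\xi R\\ \xi\hat Q&1\end{pmatrix}-\xi\,eK_0,\qquad
\kappa(\xi)=\xi K_0(\xi)_{11}+\xi^2\big[R-K_0(\xi)_{12}\big]\hat Q . \tag{3.4}
$$

For the negative flows,

$$
L_a(\xi)=1-\hat U_a\,\vartheta_a(\xi)\,V_aK_a,\qquad
\vartheta_a(\xi)=\big[V_aK_a(\xi)\hat U_a\big]^{-1}. \tag{3.5}
$$

Here $K_a(\xi)$ is the expansion of $K_a$ at $p_a$, evaluated at $w=\xi$. Thus $\kappa=1+O(\xi^2)$ and $\vartheta_a=\xi(1+r_aq_a)^{-1}+O(\xi^2)$. These coefficients are chosen so that, for every $a$,

$$
\big(L_a\hat U_a\big)\big|_{w=\xi}=0 . \tag{3.6}
$$

For arbitrary fields, the matrices $L_a$ have at each $p_c$ the local form

$$
\hat W_c^{-1}L_aW_c=
\begin{pmatrix}1&u\\0&1\end{pmatrix}
\begin{pmatrix}\chi h&0\\0&d\end{pmatrix}
\begin{pmatrix}1&0\\v&1\end{pmatrix},
\qquad \chi=1-\delta_{ac}\frac{\xi}{w}, \tag{3.7}
$$

where the entries of $u$, $v$, $h-1$ and $d-1$ lie in $\xi w^{\nu_c}\mathcal O[[w,\xi]]$. This is proved in Appendix A.

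Finally, put

$$
F_{ab}=\big[\mathbb E_b(\eta)L_a(\xi)\big]L_b(\eta)-\big[\mathbb E_a(\xi)L_b(\eta)\big]L_a(\xi). \tag{3.8}
$$

The equality $F_{ab}=0$ says that $L_a^{-1}\mathbb E_a(\xi)$ and $L_b^{-1}\mathbb E_b(\eta)$ commute. Taking logarithms, we see that it holds for all $a,b$ exactly when the connections with holonomies $L_a$ satisfy (2.9).

## 4. Functional equations.

### Equations for the Tyurin parameters.

For all $a$ and $s$ we require

$$
\hat\alpha_s\,\big(L_a(\xi)Y_s\big)\big|_{z=\hat\gamma_s}=0, \tag{4.1}
$$

that is, $\hat Y_s^{-1}L_aY_s$ is holomorphic. If $\hat\gamma_s\ne\gamma_s$, this says that $\hat\alpha_s$ is a left null vector of $L_a$ at the point $\hat\gamma_s$.

### Mixed subhierarchy.

These equations describe how $\mathbb E_a(\xi)$ acts on the fields at another point $p_c$. For $c\neq0,a$ they are

$$
\hat U_c^\perp\,L_a(\xi)\big|_{p_c}\,U_c=0,\qquad
\hat V_c\,L_a(\xi)\big|_{p_c}\,V_c^\perp=0 . \tag{4.2}
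$$

For $c=0\ne a$, write $K_a=wK_a'+O(w^2)$ at $p_0$. The equations are

$$
\hat Q-Q=\big(\hat U_a\vartheta_aV_aK_a'\big)_{21},\qquad
R-\hat R=\big(\hat U_a\vartheta_aV_aK_a'\big)_{12}. \tag{4.3}
$$

Together, (4.2) and (4.3) state that $u,v=O(w^{\nu_c+1})$ in (3.7) whenever $c\neq a$.

### Positive and negative subhierarchies.

Here both shifts belong to the same point, and we denote them by $\mathbb E_\xi$ and $\mathbb E_\eta$. The positive equations ($a=0$) state that

$$
\xi\,(\mathbb E_\xi\mathbb E_\eta Q)\,\kappa(\eta)+\eta\,\mathbb E_\eta Q,
\qquad
\eta\,[\mathbb E_\eta\kappa(\xi)]\,R+\xi\,\mathbb E_\eta R \tag{4.4}
$$

are symmetric in $\xi,\eta$. Multiplying out (3.4) shows that this is the vanishing of the off-diagonal blocks of the constant term of $F_{00}$ at $p_0$.

For $a\neq0$, omit the index $a$ and let $K^{(0)}$ be the constant term of $K_a$ at $p_a$. The negative equations state that

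$$
\begin{aligned}
&(\mathbb E_\xi\mathbb E_\eta q-\mathbb E_\eta q)\,\vartheta(\eta),\\
&[\mathbb E_\eta\vartheta(\xi)]\,\Big\{\mathbb E_\eta r-r-[\mathbb E_\eta(1+rq)]\,\vartheta(\eta)\,VK^{(0)}V^\perp\Big\}
\end{aligned} \tag{4.5}
$$

are symmetric in $\xi,\eta$. By (3.5), this means that the coefficient of $w^{-1}$ in $F_{aa}$ at $p_a$ is annihilated by $\mathbb E_\xi\mathbb E_\eta U^\perp$ on the left and by $V^\perp$ on the right.

**Theorem 1.** *For any $g$, $m$, $N$ and $n$, the following conditions on the fields are equivalent.*

1. *They are the fields of a solution of the hierarchy (2.7), (2.8).*
2. *They satisfy (4.1), and $F_{ab}=0$ for all $a,b$.*
3. *They satisfy the functional equations (4.1)–(4.5).*

*The solution in condition 1 is determined by its fields, and its holonomies are (3.4) and (3.5).*

The proofs of all three theorems use a description of the first possible failure of $F_{ab}=0$, which is established in Appendix B.

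**Lemma.** *Suppose that (4.1) holds and $F_{ab}\ne0$. Let $X$ be the coefficient in $F_{ab}$ of a monomial $\xi^i\eta^j$ of the lowest degree that occurs. Then all $Y_s^{-1}XY_s$ are holomorphic. At $p_c$, the diagonal blocks of $W_c^{-1}XW_c$ are $O(w^{\nu_c})$, and its off-diagonal blocks are*

$$
O(w^{\nu_c-1})\ \text{ if } c\in\{a,b\},\qquad O(w^{\nu_c})\ \text{ otherwise}. \tag{4.6}
$$

*The order in (4.6) increases by one in each of two situations:*

* *$a,b,c$ are not all equal and the mixed equations hold;*
* *$a=b=c$ and the corresponding equations (4.4) or (4.5) hold.*

## 5. Equivalence to the hierarchy.

### From the hierarchy to the functional equations.

Take a solution of the hierarchy, and let $L$ be the holonomy of $\nabla_{a1},\nabla_{a2},\dots$. By (2.8), the matrices $\hat Y_s^{-1}LY_s$ are holomorphic. In particular, $L$ is admissible.

At $p_c$ put

$$
G=P_cW_ce+(1-P_c)W_c(1-e).
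$$

Then $G=W_c+O(w^{\nu_c+1})$ and $G^{-1}P_cG=e$. By (2.6) and (2.7),

$$
G^{-1}\nabla_{ak}G=\partial_{ak}-\delta_{ac}\,w^{-k}e-B_k,
$$

where $B_k$ is diagonal and $O(w^{\nu_c})$. The term with $e$ commutes with the other two terms, so (3.2) gives

$$
L=\hat G\begin{pmatrix}\chi&0\\0&1\end{pmatrix}B\,G^{-1},\qquad
B\ \text{diagonal},\quad B=1+O(w^{\nu_c}). \tag{5.1}
$$

For $c\ne a$, the off-diagonal blocks of $\hat W_c^{-1}LW_c$ are therefore $O(w^{\nu_c+1})$.

For $c=a$, the pole of $L$ is simple. Also $L|_{w=\xi}$ annihilates the first block column $\psi$ of $G|_{w=\xi}$, whose top block $y=1+O(\xi)$ is invertible. These facts determine $L$, as follows.

Let $a\neq0$. The residue of (5.1) has the form $-\hat U_a\vartheta V_a$ for some $n\times n$ matrix $\vartheta$, and $L(p_0)=1$. Hence $L=1-\hat U_a\vartheta V_aK_a$. The equation $L|_{w=\xi}\psi=0$ gives first $\psi=\hat U_ay$, and then $\vartheta V_aK_a(\xi)\hat U_a=1$. This is (3.5).

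Let $a=0$. Expanding (5.1) gives

$$
L=-\frac{\xi}{w}\,e+\begin{pmatrix}\kappa&\xi R\\ \xi\hat Q&1\end{pmatrix}+O(w)
$$

with some $\kappa$. Hence $L$ has the form (3.4). The lower block row of $L|_{w=\xi}\psi=0$ gives $\psi=\hat U_0|_{w=\xi}\,y$, and the upper one gives the stated value of $\kappa$.

Thus $L=L_a$, and (4.1)–(4.3) hold. Equation (2.9) gives $F_{ab}=0$, which contains (4.4) and (4.5). So condition 1 implies conditions 2 and 3. Moreover, the fields determine the $L_a$, hence the $M_{ak}$, and hence the $P_a$.

### From the functional equations to the holonomy representation.

Assume condition 3, and suppose that some $F_{ab}\ne0$. By the Lemma, the nonzero matrix $X$ is admissible and is $O(w^{\nu_c})$ at every $p_c$. It has no principal parts at the marked points and vanishes at $p_0$, so $X=0$. This contradiction proves condition 2.

### From the holonomy representation to the hierarchy.

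Assume condition 2, and define $M_{ak}$ from $L_a$ by (3.2). Then (2.9) holds. Equation (4.1) gives (2.8), which implies that $M_{ak}$ is admissible. For $c\neq a$ we have $M_{ak}=O(w^{\nu_c})$ at $p_c$, because the same is true of $L_a-1$.

At $p_a$ we use (3.7). Put

$$
A=\hat W_a\begin{pmatrix}1&u\\0&1\end{pmatrix}\begin{pmatrix}h&0\\0&d\end{pmatrix},
\qquad
\Pi(w,\xi)=(w-\xi)\sum_{k\ge1}\xi^{k-1}M_{ak}.
$$

Formula (3.3) becomes

$$
\mathbb E\,\Pi=A\begin{pmatrix}1&0\\-w\,\partial_\xi v&0\end{pmatrix}A^{-1}-(w-\xi)(\partial_\xi A)A^{-1}. \tag{5.2}
$$

So $\Pi$ is a power series in $w$ and $\xi$. Define $P_a(w)=\Pi(w,w)$.

At $w=\xi$ the right-hand side of (5.2) is idempotent and equals $\hat W_ae\hat W_a^{-1}+O(\xi^{\nu_a+1})$. Applying $\mathbb E^{-1}$ proves (2.5).

The difference $\Pi(w,\xi)-P_a(w)$ is divisible by $w-\xi$. If $a=0$, then $A|_{w=0}=1$, so $\Pi(0,\xi)=e$ and the difference is also divisible by $w$. Therefore

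$$
\sum_{k\ge1}\xi^{k-1}M_{ak}=\frac{P_a(w)}{w-\xi}+O(w^{\nu_a}),
$$

which is (2.6).

The last step follows [10]. Write $M_{ak}=w^{-k}P_a+H_k$ with $H_k$ holomorphic. By (2.9),

$$
[\nabla_{bl},P_a]=w^k\,[\nabla_{bl},\,\partial_{ak}-H_k]=O(w^{k-l})
$$

for every $k$. Hence $[\nabla_{bl},P_a]=0$, which is (2.7). This proves Theorem 1. ∎

### Constants of motion.

The first part of the proof shows that the columns of

$$
\psi_c=\big(\mathbb E_c(\xi)U_c\big)\big|_{w=\xi}
$$

span the image of $P_c(\xi)$. This image is preserved by every $\nabla_i$, with $M_i$ expanded at $p_c$ and evaluated at $w=\xi$. Hence $\nabla_i\psi_c=-\psi_c\rho_i$, where $\rho_i=(1,\,0)M_i\psi_c$. Equation (2.9) gives $\partial_i\rho_j-\partial_j\rho_i=[\rho_i,\rho_j]$, and so

$$
\partial_i\,\mathrm{tr}\,\rho_j=\partial_j\,\mathrm{tr}\,\rho_i . \tag{5.3}
$$

Each marked point thus provides a generating function of conservation laws for all flows.

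For $g=0$, $c=0$ one finds $\rho_{01}=\xi^{-1}+\xi R\,\mathbb E_0(\xi)Q$. This recovers the density of [3], whose conservation under the full extended hierarchy was stated in [5] without proof.

## 6. One-shift representation.

Equations (4.1)–(4.3) contain one shift each and no derivatives. The values of the fields at $t=0$ form a connected finite-dimensional complex manifold. We call initial values *generic* if they lie outside a certain proper analytic subset, described below.

**Theorem 2.** *For generic initial values the following hold.*

*(a) If $g+m>0$, the one-shift equations (4.1)–(4.3) are equivalent to the hierarchy.*

*(b) If $g\ge2$, or if $g=1$ and $m=0$, the equations (4.1) for the Tyurin parameters are by themselves equivalent to the hierarchy.*

The fact that the velocities of the Tyurin parameters can determine the other coefficients of a linear problem was noticed in [9, 10]. Part (b) shows that one functional equation for their motion also forces all the remaining equations.

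*Proof.* Necessity is contained in Theorem 1. For sufficiency, let $\mathcal X_{ab}$ be the set of matrices

$$
X=Z_0+\sum_{c\in\{a,b\}\setminus\{0\}}Z_cK_c \tag{6.1}
$$

with the following properties:

* $Z_0$ is off-diagonal, and $Z_0=0$ unless $0\in\{a,b\}$;
* $W_c^{-1}Z_cW_c$ is off-diagonal for $c\ne0$;
* all $Y_s^{-1}XY_s$ are holomorphic.

Let $\mathcal X_a'\subset\mathcal X_{aa}$ consist of those $X$ for which the off-diagonal blocks of $W_c^{-1}XW_c$ are $O(w^{\nu_c+1})$ at all $p_c$ with $c\ne a$.

Under (4.1), the matrix $X$ of the Lemma lies in $\mathcal X_{ab}$. If the mixed equations hold as well, it vanishes for $a\neq b$ and lies in $\mathcal X'_a$ for $a=b$. By Theorem 1 we obtain a criterion:

$$
\begin{aligned}
&\text{all }\mathcal X'_a=0&&\Longrightarrow\quad\text{(4.1)–(4.3) imply the hierarchy},\\
&\text{all }\mathcal X_{ab}=0&&\Longrightarrow\quad\text{(4.1) implies the hierarchy}.
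\end{aligned} \tag{6.2}
$$

Each of these sets is defined by a finite homogeneous linear system for the $Z_c$, with coefficients holomorphic in the fields. If the system has only the zero solution at $t=0$, one of its maximal minors is invertible in $\mathcal O$, and the set is zero. The initial values at which this fails form an analytic subset. It remains to find one point outside it. We take $q_a=r_a=0$ for all $a\ne0$.

Let $g=0$ and $m\ge1$. The function $K_a$ is scalar, and for $a\ne0$ it has a simple zero at $p_0$. An element of $\mathcal X'_a$ is given by a single off-diagonal matrix $Z_a$. The condition at $p_0$ (if $a\ne0$) or at $p_1$ (if $a=0$) says that $Z_a$ is also diagonal. Hence $\mathcal X'_a=0$.

Let $g\ge1$. Split the points $\gamma_s$ into $N$ general divisors $D_1,\dots,D_N$ of degree $g$, and let $\alpha_s$ be the $j$th unit row when $\gamma_s\in D_j$. The $D_j$ are nonspecial, so (2.1) holds.

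Take $X\in\mathcal X_{ab}$. Its diagonal entries have no poles and vanish at $p_0$, so they are zero. An entry $X_{ij}$ with $i\neq j$ satisfies

$$
\mathrm{div}\,X_{ij}+D_j-D_i+D\ge0,
$$

where $D=p_a-p_0$ if $a=b$, and $D=p_a+p_b-p_0$ if $a\ne b$.

By Jacobi inversion, $D_j-D_i+D$ is a general divisor class of degree $0$ or $1$, respectively. A general class of degree less than $g$ is not effective. Therefore $\mathcal X_{aa}=0$ for $g\ge1$, and all $\mathcal X_{ab}=0$ for $g\geq2$. Since $\mathcal X'_a\subset\mathcal X_{aa}$, both parts follow from (6.2). ∎

Criterion (6.2) is sufficient, and we do not claim that it is necessary. In the first example below, the equivalence survives where the criterion fails.

## 7. Rational and elliptic curves.

### The classical extended AKNS hierarchy.

Let $g=0$, $N=2$, $m=1$, with $w=\lambda$ at $p_0$ and $w=1/\lambda$ at $p_1$. Then

$$
K_0=\frac1\lambda,\qquad K_1=\lambda,\qquad \kappa=1+\xi^2R\hat Q,\qquad \vartheta(\eta)=\frac{\eta}{1+r\bar q},
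$$

where $\hat f=\mathbb E_0(\xi)f$ and $\bar f=\mathbb E_1(\eta)f$. The matrices $L_0$ and $L_1$ are those of [5], and condition 2 of Theorem 1 is the full holonomy system of that paper. Equations (4.2) and (4.3) become its mixed equations:

$$
\hat q=(1-\xi\hat qR)(q+\xi\hat Q),\qquad r=(1-\xi\hat Qr)(\hat r+\xi R), \tag{7.1}
$$

$$
\bar Q-Q=\frac{\eta\,\bar q}{1+r\bar q},\qquad R-\bar R=\frac{\eta\,r}{1+r\bar q}. \tag{7.2}
$$

**Theorem 3.** *The four equations (7.1), (7.2) are equivalent to the extended AKNS hierarchy. The only assumption is that $1+qr$ is invertible, which is needed to write them down.*

*Proof.* Put $P=W_1eW_1^{-1}$ and $\sigma=(1-qr)/(1+qr)$.

An element of $\mathcal X'_0$ is off-diagonal and commutes with $P$. So it equals $x(2P-1)$ with $x\in\mathcal O$, and the vanishing of its diagonal gives $x\sigma=0$.

An element of $\mathcal X'_1$ is $\lambda Z$, where $Z$ is diagonal and $\mathrm{tr}\,Z=\mathrm{tr}\,ZP=0$. So $Z=x(2e-1)$, and again $x\sigma=0$.

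The ring $\mathcal O$ has no zero divisors. Hence (6.2) applies unless $qr=1$ identically.

Suppose that $r=1/q$. The difference and the sum of the two equations (7.1), after the second is multiplied by $q\hat q$, give

$$
\hat Q=q\hat qR,\qquad \kappa\,\hat q=q .
$$

With $\rho=qR$, the first relation yields $Q=\rho q$ and $\hat\rho=\rho$. Equations (7.2) become

$$
\bar\rho\bar q-\rho q=\rho\bar q-\bar\rho q=\frac{\eta\,q\bar q}{q+\bar q},
$$

so $\bar\rho=\rho$. Thus $\rho$ is a nonzero constant. The ratios $f=\hat q/q$ and $\varphi=\bar q/q$ satisfy

$$
f\,(1+\xi^2\rho^2f)=1,\qquad \rho\,(\varphi^2-1)=\eta\,\varphi,
$$

and therefore do not depend on the times. Moreover, $\kappa=1/f$ and $\vartheta=\rho(1-1/\varphi)$.

Denote the two shift parameters by $\xi$ and $\eta$. The expressions (4.4) are

$$
Q\,[\xi f(\xi)+\eta f(\eta)],\qquad R\,\Big[\frac{\eta}{f(\xi)}+\frac{\xi}{f(\eta)}\Big].
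$$

Since $K^{(0)}=0$, the expressions (4.5) are

$$
\rho q\,[\varphi(\xi)-1][\varphi(\eta)-1],\qquad
-\rho r\Big[1-\frac1{\varphi(\xi)}\Big]\Big[1-\frac1{\varphi(\eta)}\Big].
$$

All four are symmetric, so Theorem 1 applies in this case too. ∎

### The elliptic nonlinear Schrödinger hierarchy.

Let $\Gamma$ be a complex torus with coordinate $\lambda$, and let $p_0=0$, $m=0$, $N=2$ and $\alpha_s=(1,\mu_s)$. Condition (2.1) says that $\mu_1\neq\mu_2$ at $t=0$. In terms of the Weierstrass function $\zeta$, put

$$
k_s(\lambda)=\zeta(\lambda)-\zeta(\lambda-\gamma_s)-\zeta(\gamma_s).
$$

Then $K_0=C^{-1}\mathrm{diag}(k_1,k_2)\,C$, where $C$ has rows $\alpha_1,\alpha_2$. The first row of $K_0$ is

$$
K_{11}=\frac{\mu_2k_1-\mu_1k_2}{\mu_2-\mu_1},\qquad
K_{12}=\frac{\mu_1\mu_2(k_1-k_2)}{\mu_2-\mu_1}.
$$

For $\hat\gamma_s\ne\gamma_s$, equations (4.1) read

$$
\begin{aligned}
\hat\mu_s&=\xi\,\big[K_{12}(\hat\gamma_s)-R\big],\\
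K_{11}(\hat\gamma_s)-K_{11}(\xi)&=\xi\hat Q\,\big[K_{12}(\hat\gamma_s)-K_{12}(\xi)\big],
\end{aligned}
\qquad s=1,2. \tag{7.3}
$$

An element of $\mathcal X_{00}$ is a matrix $\left(\begin{smallmatrix}0&x\\y&0\end{smallmatrix}\right)$, independent of $\lambda$, that has both $\alpha_s$ as left eigenvectors. This means $x=y\mu_1^2=y\mu_2^2$. By (6.2), the four equations (7.3) are equivalent to the whole elliptic hierarchy unless $\mu_1+\mu_2$ vanishes identically.

## Appendix A. Proof of (3.7).

Put $\tilde L=\hat W_c^{-1}L_aW_c$. The matrix $\tilde L-1$ is divisible by $\xi$. If $c\ne a$, it is also $O(w^{\nu_c})$, and (3.7) is its Gauss decomposition.

Let $c=a\neq0$. Since $\hat W_a^{-1}\hat U_a=\binom10$ and $V_aW_a=(1+r_aq_a,\,0)$, only the block $\tilde L_{11}$ has a pole, and the pole is simple.

Let $c=a=0$. Using $K_0=w^{-1}+O(w)$, direct multiplication gives

$$
\tilde L=\begin{pmatrix}-\xi/w+O(1)&O(w)\\ O(w)&1+O(w)\end{pmatrix}.
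$$

In both cases put

$$
d=\tilde L_{22},\qquad u=\tilde L_{12}d^{-1},\qquad v=d^{-1}\tilde L_{21},\qquad S=\tilde L_{11}-udv .
$$

Then $u$, $v$ and $d$ are as required, and $wS$ is a power series in $w$ and $\xi$.

By (3.6), at $w=\xi$ the matrix $\tilde L$ annihilates $W_a^{-1}\hat U_a$, whose top block is invertible. Hence $S|_{w=\xi}=0$, and $wS=(w-\xi)h$ with a power series $h$. Setting $\xi=0$ gives $h=1$. For $a=0$, setting $w=0$ also gives $h=1$. This proves (3.7).

## Appendix B. Proof of the Lemma.

Write $\mathbb E=\mathbb E_a(\xi)$ and $\mathbb E'=\mathbb E_b(\eta)$. By (4.1), both terms of $(\mathbb E\mathbb E'Y_s)^{-1}F_{ab}Y_s$ are products of holomorphic matrices. The coefficient of $\xi^i\eta^j$ in this expression is $Y_s^{-1}XY_s$, which is therefore holomorphic.

At $p_c$, the same coefficient of $\tilde F=(\mathbb E\mathbb E'W_c)^{-1}F_{ab}W_c$ is $W_c^{-1}XW_c$. Each of the two terms of $\tilde F$ is a product of two matrices of the form (3.7). Label the left and right factors by $1$ and $2$, and put $\delta=1+v_1u_2$. Refactoring the two middle triangular matrices shows that the product has a decomposition of the same shape, with

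$$
\begin{aligned}
&\chi=\chi_1\chi_2,\qquad h=h_1(1+u_2v_1)^{-1}h_2,\qquad d=d_1\delta\,d_2,\\
&u=u_1+\chi_1h_1u_2\delta^{-1}d_1^{-1},\qquad v=v_2+\chi_2d_2^{-1}\delta^{-1}v_1h_2 .
\end{aligned} \tag{B.1}
$$

Mark the data of the second term of $\tilde F$ by an asterisk. The scalar $\chi$ is the same for both terms. At $\xi=\eta=0$ we have $\chi=1$, $h=d=1$ and $u=v=0$. Hence the part of $\tilde F$ of lowest degree in $\xi,\eta$ equals the part of lowest degree of

$$
\begin{pmatrix}h-h^*&u-u^*\\ v-v^*&d-d^*\end{pmatrix}.
$$

By (B.1), $h-1$ and $d-1$ are $O(w^{\nu_c})$. The blocks $u$ and $v$ are $O(w^{\nu_c-1})$, and they are $O(w^{\nu_c})$ if $\chi_1=\chi_2=1$. The same holds for the starred data. This proves the estimate of the diagonal blocks and (4.6).

Suppose that the mixed equations hold. Then every factor with $\chi_k=1$ has $u_k,v_k=O(w^{\nu_c+1})$. By (B.1), $u$ and $v$ are $O(w^{\nu_c})$ if one factor is of this kind, and $O(w^{\nu_c+1})$ if both are. This gives the first improvement of (4.6).

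Finally, let $a=b=c$. If $a=0$, then $X$ is holomorphic at $p_0$, and (4.4) makes the off-diagonal blocks of $X(p_0)$ vanish. If $a\ne0$, the pole of $X$ at $p_a$ is at most simple, and (4.5) gives $U_a^\perp\,\mathrm{res}\,X=0$ and $(\mathrm{res}\,X)V_a^\perp=0$. So the off-diagonal blocks of $W_a^{-1}XW_a$ have no pole. This gives the second improvement. ∎
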